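\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Fconjecture}{$F$-Conjecture}
\newtheorem*{MFconjecture}{$MF$-Conjecture}
\numberwithin{equation}{section}

\newcommand{\M}{\overline{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NE}{\overline{NE}}
\newcommand{\dirr}{\delta_{\mathrm{irr}}}
\newcommand{\dsep}{\delta_{\mathrm{sep}}}

\begin{document}

\begin{center}
{\large\textbf{Cross-ratios and the reduction of the $F$-conjecture on $\M_{g,n}$}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textit{Abstract.}
The $F$-curves of $\M_{g,n}$ are its one-dimensional boundary strata, and an
$F$-divisor is a divisor of nonnegative degree on each of them. Gibney proved
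that all $F$-divisors on $\M_{g,n}$ are nef provided that, for $N\le g+n$,
each $F$-divisor on $\M_{0,N}$ can be written as $cK+E$ with $c\ge0$ and $E$
an effective boundary divisor. We give a short proof
(Theorem~\ref{main}). The ray theorem of Keel--McKernan and Farkas--Gibney,
which carries the original argument, is replaced by one self-intersection
number, computed from two cross-ratios on a ruled surface. The passage to
positive genus is proved as well. As an application, the cases $g\le24$ of the
$F$-conjecture on $\M_g$ are recovered without a computer
(Corollary~\ref{low}).

\section{\textbf{Introduction}}

A morphism from the moduli space $\M_{g,n}$ of stable pointed curves to a
projective variety gives a nef divisor, that is, a divisor of nonnegative
degree on every curve. One would therefore like a finite list of curves on
which nefness can be tested. The stratification by number of nodes suggests a
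list: the closures of the one-dimensional strata, called \emph{$F$-curves}. A
divisor of nonnegative degree on all of them is an \emph{$F$-divisor}.

\begin{Fconjecture}
Every $F$-divisor on $\M_{g,n}$ is nef.
\end{Fconjecture}

As the list is finite, it is the same to say that a divisor of positive degree
on all $F$-curves is ample. For given $g$ and $n$, Gibney
\cite[Theorem 3.1]{Gi} reduced this statement to an inclusion between explicit
polyhedral cones of divisors on the spaces $\M_{0,N}$, $N\le g+n$. The purpose
of this paper is to give a simpler proof of her theorem, which is
Theorem~\ref{main} below.

The central step takes place in genus zero. A minimal counterexample produces
a rational curve $C$ that spans an extremal ray, meets the interior, and moves
so as to sweep out a surface. Two cross-ratios are independent on this
surface. The combination of their divisor classes that vanishes on $C$ then
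has negative square, whereas extremality forces its square to be zero.

Section 2 lists what is quoted. Section 3 states the theorem and splits it
into two propositions, proved in Sections 4 and 5. Section 6 treats low genus.

\bigskip

\noindent\textit{Previous Results:\ \ }
The proof in \cite{Gi} rests on the Ray Theorem of
\cite[Theorem 1.2]{KMc} and \cite[Theorem 4]{FG}, on the $F$-conjecture for
$\M_{0,7}$ \cite{KMc}, and on the Bridge Theorem \cite[Theorem 0.3]{GKM}.
Keel and McKernan contract the ray by the contraction theorem. They then
study how the boundary meets the exceptional locus, having shown that the
boundary supports an ample divisor and that its components have anti-nef
normal bundles, and they conclude by adjunction for log pairs. Their treatment
of $\M_{0,7}$ also involves $K$-trivial rays and a theorem of Shokurov.
Castravet and Tevelev \cite[Theorem 2.2]{CT} recast the central part of the
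argument on a fibred surface, with no contraction but with the same analysis
of the boundary. Theirs is the version closest to ours.

From these authors we take the plan of deforming a $K$-negative extremal curve
and then testing a difference of two divisors that vanishes on it. What is new
is to use two cross-ratios for the test. Their intersection numbers are
evident, so no analysis of the boundary is needed. Nor do we use the
contraction theorem, log pairs, or the case of $\M_{0,7}$. The Bridge Theorem
belongs to Gibney, Keel and Morrison, and Section 5 is a compact proof along
their lines. The idea of Section 6 is Fedorchuk's \cite{Fe}.

\section{Definitions and Notation}

The ground field is algebraically closed of characteristic zero, as in the
results on which \cite{Gi} depends. Divisors have rational coefficients and
are taken up to numerical equivalence. An \emph{interior curve} is an
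irreducible curve in $\M_{g,n}$ that meets $M_{g,n}$. An effective sum of
boundary divisors has nonnegative degree on such a curve. A divisor is
\emph{nef on the boundary} if it has nonnegative degree on all the other
irreducible curves.

\subsection{Attaching Maps}

A stable dual graph gives a finite gluing map
$\xi:\prod_v\M_{g_v,n_v}\to\M_{g,n}$, with a factor for each vertex $v$.
Fixing a point in every factor but one gives an \emph{attaching map}
$\alpha_v:\M_{g_v,n_v}\to\M_{g,n}$. The identity is an attaching map, and so
is a composition of attaching maps. Since the moduli spaces are connected,
the class $\alpha_v^*D$ is independent of the fixed curves. The standard
restriction formulas \cite[\S3]{AC} give
\begin{equation}\label{split}
\xi^*D=\sum_v \mathrm{pr}_v^*\,\alpha_v^*D .
\end{equation}
When the fixed curves are maximally degenerate, $\alpha_v$ maps $F$-curves
onto $F$-curves. Hence \emph{attaching maps pull $F$-divisors back to
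$F$-divisors}.

For $g+n\ge3$, let $f:\M_{0,g+n}\to\M_{g,n}$ be the attaching map that glues a
copy of one fixed elliptic tail to each of the first $g$ points.

\subsection{The $F$-inequalities}

Let $g\ge1$. Write $\delta_{i,I}=\delta_{g-i,I^c}$ for the boundary class on
which a node cuts off genus $i$ and the marked points in $I$. Every divisor
has an expression
\begin{equation}\label{form}
D=a\lambda-b\,\dirr-\sum_{0<i<g}b_{i,I}\delta_{i,I}
 +\sum_{k=1}^n t_k\psi_k-\sum_{|I|\ge2}b_{0,I}\delta_{0,I},
\end{equation}
in which each boundary class occurs once. Put $b_{0,\{k\}}=t_k$ and
$b_{i,I}=b_{g-i,I^c}$. Evaluating $D$ on $F$-curves \cite[Theorem 2.1]{GKM}
shows that an $F$-divisor satisfies:
\begin{enumerate}
\item[(F1)] $a-12b+b_{1,\emptyset}\ge0$;
\item[(F2)] $b_{0,I\cup J}\le b_{0,I}+b_{0,J}$ for disjoint nonempty $I$, $J$;
\item[(F3)] $b_{i,I}\le 2b$ for $0<i<g$;
\item[(F4)] $t_k\ge0$ if $g\ge2$, and $b\ge0$ if $g\ge3$.
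\end{enumerate}

\subsection{General Results Quoted}

Apart from standard formulas for divisor classes, the following facts are
used. The first two are due to Mori and hold on any smooth projective
variety $X$.
\begin{enumerate}
\item[(A)] An extremal ray $R$ of the closed cone of curves $\NE(X)$ with
$K_X\cdot R<0$ is spanned by a rational curve \cite[Theorem 1.24]{KoM}.
\item[(B)] The scheme $\mathrm{Mor}(\PP^1,X)$ has dimension at least
$\dim X-\deg\nu^*K_X$ at a map $\nu$ \cite[Theorem II.1.2]{Ko}.
\item[(C)] The class $\lambda$ on $\M_{g,n}$ and the class $\psi_1$ on
$\M_{g,1}$ are nef \cite[Chapter XIV]{ACG}.
\item[(D)] For $g\ge2$, the class
$(8g+4)\lambda-g\,\dirr-\sum_{1\le i\le g/2}4i(g-i)\delta_i$ has nonnegative
degree on every interior curve of $\M_g$. This is Moriwaki's slope inequality
\cite{Mo}.
\end{enumerate}

\section{Reduction of the $F$-Conjecture}

The hypothesis of the theorem is Gibney's modification of a conjecture of
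Fulton.

\begin{MFconjecture}
For each $F$-divisor $D$ on $\M_{0,N}$ there is a number $c\ge0$ such that
$D-cK_{\M_{0,N}}$ is an effective sum of boundary divisors.
\end{MFconjecture}

\begin{theorem}[Gibney]\label{main}
Assume the $MF$-conjecture on $\M_{0,N}$ for all $N\le g+n$. Then the
$F$-conjecture holds on $\M_{g,n}$.
\end{theorem}

The theorem follows at once from two propositions.

\begin{proposition}\label{zero}
Let $N\ge6$ and let $D=cK_{\M_{0,N}}+E$, with $c\ge0$ and $E$ an effective sum
of boundary divisors. If $D$ is nef on the boundary, then $D$ is nef.
\end{proposition}

\begin{proposition}[The Bridge Theorem of \cite{GKM}]\label{bridge}
Let $D$ be an $F$-divisor on $\M_{g,n}$. If $f^*D$ is nef, or if $g+n<3$, then
$D$ is nef.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
We show by induction on $N\le g+n$ that an $F$-divisor $D$ on $\M_{0,N}$ is
nef. The space $\M_{0,3}$ is a point and $\M_{0,4}$ is an $F$-curve. The space
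$\M_{0,5}$ is the quintic del Pezzo surface, whose cone of curves is spanned
by its ten lines, and these are the $F$-curves. For $N\ge6$, each boundary
divisor is a product of two smaller spaces $\M_{0,k}$. So $D$ is nef on the
boundary by \eqref{split} and induction, and it is nef by the hypothesis and
Proposition~\ref{zero}.

In particular, $f$ pulls every $F$-divisor on $\M_{g,n}$ back to a nef
divisor, and Proposition~\ref{bridge} applies.
\end{proof}

\section{Using Two Cross-Ratios to Show a Divisor is Nef}

\begin{proof}[Proof of Proposition \ref{zero}]
Put $X=\M_{0,N}$. Suppose that $D$ is not nef, and choose an extremal ray $R$
of $\NE(X)$ with $D\cdot R<0$.

\smallskip
\noindent\emph{A rational curve.}
Let $P$ and $Q$ be the closed cones generated by the curves in the boundary
and by the interior curves. Their slices in degree one for an ample class are
compact, so $P+Q$ is closed and equals $\NE(X)$. Thus $R$ lies in $P$ or in
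$Q$. Since $D\ge0$ on $P$, it lies in $Q$. Therefore $E\cdot R\ge0$, and so
$K_X\cdot R<0$. By (A), a rational curve $C$ spans $R$. It is an interior
curve because $D\cdot C<0$.

\smallskip
\noindent\emph{A ruled surface.}
By (B), the normalization $\PP^1\to C\subset X$ deforms in a family of
dimension at least $(N-3)+1\ge4$. A deformation with image $C$ is again
birational onto $C$, by constancy of degree, so it belongs to the
three-dimensional family of reparametrizations. Hence there is a one-parameter
deformation in which the image moves. Complete its base to a smooth projective
curve $T$, and resolve $T\times\PP^1\dashrightarrow X$ by blowing up points.
This gives a smooth surface $S$ fibred over $T$ and a generically finite map
$\varphi:S\to X$ that pushes each fibre forward to the class of $C$.

\smallskip
\noindent\emph{Two cross-ratios.}
For $4\le i\le N$, the cross-ratio of the points $1,2,3,i$ is a morphism
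$X\to\M_{0,4}=\PP^1$ whose fibre over $0$ lies in the boundary. These $N-3$
functions are coordinates on $M_{0,N}$. The surface $\varphi(S)$ meets
$M_{0,N}$, so two of them, say $u$ and $v$, are algebraically independent on
it. In other words, $(u\varphi,v\varphi):S\to\PP^1\times\PP^1$ is surjective.
For the nef divisors $U=u^*(0)$ and $V=v^*(0)$, this gives
\[
(\varphi^*U)^2=(\varphi^*V)^2=0,\qquad \varphi^*U\cdot\varphi^*V>0 .
\]

Put $d=U\cdot C$ and $e=V\cdot C$. If $d=0$, then $u\varphi$ is constant on
each fibre of $S\to T$, and being surjective it sends some fibre to $0$. That
fibre maps into the boundary, which contradicts $D\cdot C<0$. So $d>0$, and
likewise $e>0$. The class $L=\varphi^*(eU-dV)$ therefore satisfies
\[
L^2=-2de\,(\varphi^*U\cdot\varphi^*V)<0 .
\]

On the other hand, $eU-dV$ vanishes on $R$, and by extremality every component
of every fibre pushes forward into $R$. So $L$ has degree zero on all
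components of fibres. As $S$ is a blow-up of $T\times\PP^1$, we can write
$L=m\sigma+G$ numerically, with $\sigma$ a section and $G$ supported in
fibres. Intersecting with a fibre gives $m=0$. Hence $L^2=L\cdot G=0$, a
contradiction.
\end{proof}

\section{Passing to Positive Genus}

The proof of Proposition~\ref{bridge} uses the following lemma, which is in
substance that of \cite[\S3]{GKM}.

\begin{lemma}\label{positive}
Let $D$ be an $F$-divisor on $\M_{g,n}$, where $g\ge1$.
\begin{enumerate}
\item If $g=1$, then $D$ has nonnegative degree on every irreducible curve
whose general member has no separating node.
\item If $g\ge2$, then $D$ has nonnegative degree on every interior curve.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega_k$ be the pullback of $\psi_1$ under the map
$\M_{g,n}\to\M_{g,1}$ that keeps the $k$-th point. It is nef by (C), and
$\psi_k=\omega_k+\sum_{I\ni k,\,|I|\ge2}\delta_{0,I}$. So \eqref{form} becomes
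\[
D=a\lambda-b\,\dirr-\sum_{0<i<g}b_{i,I}\delta_{i,I}+\sum_k t_k\omega_k+E_0,
\qquad
E_0=\sum_{|I|\ge2}\Big(\sum_{k\in I}t_k-b_{0,I}\Big)\delta_{0,I},
\]
and the coefficients of $E_0$ are nonnegative by (F2).

If $g=1$, then $\dirr=12\lambda$ and $\omega_k=\lambda$, so
$D=(a-12b+\sum t_k)\lambda+E_0$. By (F2) we have
$\sum t_k\ge b_{0,\{1,\dots,n\}}=b_{1,\emptyset}$. The coefficient of the nef
class $\lambda$ is thus nonnegative by (F1), which proves (1).

If $g\ge2$, put $\dsep=\sum_{0<i<g}\delta_{i,I}$ and
$W=10\lambda-\dirr-2\dsep$. Then
\[
D=bW+(a-10b)\lambda+\sum_{0<i<g}(2b-b_{i,I})\delta_{i,I}
  +\sum_k t_k\omega_k+E_0 .
\]
The class $W$ is pulled back from $\M_g$. It is zero for $g=2$, by Mumford's
relation \cite[Theorem 2.2]{AC}. For $g\ge3$ we have $b\ge0$, and $W$ is
nonnegative on interior curves by (C) and (D), since $8g+4\le10g$ and
$4i(g-i)\ge2g$. Next, $a-10b\ge2b-b_{1,\emptyset}\ge0$ by (F1) and (F3). The
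remaining coefficients are nonnegative by (F3) and (F4). So each term is
nonnegative on interior curves.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bridge}]
Let $B\subset\M_{g,n}$ be an irreducible curve, and let $\Gamma$ be the dual
graph of its general member. Under the gluing map of $\Gamma$, the curve $B$
is the image of an irreducible curve whose projection $B_v$ to each factor
$\M_{g_v,n_v}$ is a point or an interior curve. By \eqref{split}, it suffices
to show that $\alpha_v^*D\cdot B_v\ge0$ whenever $B_v$ is a curve. In doing
so, we may deform the fixed curves that define $\alpha_v$. There are three
cases.

\smallskip
\noindent\emph{Case 1: $g_v\ge1$.}
Apply Lemma~\ref{positive} to the $F$-divisor $\alpha_v^*D$.

\smallskip
\noindent\emph{Case 2: $g_v=0$, and $v$ lies on a cycle of $\Gamma$, possibly
a loop.}
Degenerate the fixed curves until all their components are rational. In the
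resulting dual graph, choose a simple cycle through $v$. Glue the nodes of
this cycle first, and all other nodes afterwards. The first step produces a
ring of rational curves, which is a stable pointed curve of genus one. So
$\alpha_v$ is a composition of attaching maps
\[
\M_{0,n_v}\xrightarrow{\ \alpha'\ }\M_{1,m}
\xrightarrow{\ \alpha''\ }\M_{g,n},
\]
and the general member of $\alpha'(B_v)$ has no separating node. Apply
Lemma~\ref{positive}(1) to this curve and the $F$-divisor $(\alpha'')^*D$.

\smallskip
\noindent\emph{Case 3: $g_v=0$, and $v$ lies on no cycle.}
Each connected component of the fixed part meets the moving component in one
point, and the genera of these components add up to $g$. Deform each one, of
genus $h$ say, to a rational curve carrying its marked points and $h$ copies
of the elliptic tail. (An unmarked component of genus one is deformed to the
tail itself.) Then $\alpha_v$ factors through $f$, so $\alpha_v^*D$ is nef.
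This case arises only when $g+n\ge n_v\ge4$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{The Conjecture for Low Values of $g$}

In \cite{Gi} the reduction is combined with a computer calculation to settle
$g\le24$. Those cases are contained in the next statement. Larger ranges are
known by computer-assisted methods \cite{Fe,FM}; see also the introduction of
\cite{Al}.

\begin{corollary}\label{low}
For $g\le27$, every $S_g$-invariant $F$-divisor on $\M_{0,g}$ is nef, and the
$F$-conjecture holds on $\M_g$.
\end{corollary}

We need a version for nef divisors of Fedorchuk's lemma on ascent of
effectivity (\cite{Fe}, \cite[\S5]{FM}). The calculation is his.

\begin{lemma}\label{swap}
Let $D$ be an $F$-divisor on $\M_{0,k}$, $k\ge5$, that is nef on the boundary
and invariant under the transposition of two points $p$ and $q$. Then $D$ is
nef.
\end{lemma}

\begin{proof}
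Let $r_p:\M_{0,k}\to\M_{0,k}$ forget $q$ and then replace $p$ by a rational
tail carrying $p$ and $q$. Define $r_q$ symmetrically. Both maps have image in
the boundary, so $r_p^*D$ and $r_q^*D$ are nef. It is enough to prove
\begin{equation}\label{identity}
2D=r_p^*D+r_q^*D+\sum_{(I,J)}(D\cdot F_{p,q,I,J})\,\delta_{I\cup p},
\end{equation}
since the right side is nonnegative on interior curves. Here $(I,J)$ runs over
the ordered partitions of the other points into two nonempty sets, and
$F_{p,q,I,J}$ is an $F$-curve whose four branches carry $p$, $q$, $I$ and $J$.

Set $\delta_{\{i\}}=-\psi_i$ and write $D=-\sum\beta(A)\delta_A$, summing over
the unordered partitions $\{A,A^c\}$ into nonempty sets. Take
$\beta(A)=\beta(A^c)$ and $\beta(\emptyset)=0$. By averaging, we may assume
that $\beta$ is invariant under the transposition. The function that
represents $r_p^*D$ is obtained by moving $q$ to the side containing $p$ and
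then evaluating $\beta$, and similarly for $r_q^*D$. So the terms that do not
separate $p$ from $q$ cancel in
\[
2D-r_p^*D-r_q^*D
=\sum\big(\beta(I)+\beta(J)-2\beta(I\cup p)\big)\delta_{I\cup p},
\]
where $I$ or $J$ is now allowed to be empty. Over the same range
$\sum\delta_{I\cup p}=0$, which is the standard boundary expression for
$\psi_p+\psi_q$. Add this relation with coefficient
$2\beta(\{p\})-\beta(\{p,q\})$. The coefficient of $\delta_{I\cup p}$ becomes
\[
2\beta(\{p\})+\beta(I)+\beta(J)-\beta(\{p,q\})-2\beta(I\cup p).
\]
This is zero if $I$ or $J$ is empty. Otherwise it is $D\cdot F_{p,q,I,J}$,
because $\beta(J\cup p)=\beta(I\cup q)=\beta(I\cup p)$. This proves
\eqref{identity}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{low}]
For $4\le N\le6$, the coefficients in
\[
-K_{\M_{0,N}}=\sum_{|A|,|A^c|\ge2}\Big(2-\frac{|A||A^c|}{N-1}\Big)\delta_A
\]
(see \cite[Lemma 3.5]{KMc}) are all positive, and the boundary classes span
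the Picard group. So the $MF$-conjecture holds with $c$ large, as noted in
\cite{Gi}. By Theorem~\ref{main}, the $F$-conjecture holds on $\M_{0,N}$ for
$N\le6$.

Suppose that an invariant $F$-divisor $D$ on $\M_{0,g}$ is not nef. Among the
attaching maps $\alpha:\M_{0,k}\to\M_{0,g}$ with $\alpha^*D$ not nef, choose
one with $k$ least. Then $k\ge7$, and $\alpha^*D$ is nef on the boundary by
\eqref{split}. The map $\alpha$ divides the $g$ points into $k$ nonempty sets.
Two of these have the same size, since $g<28=1+2+\dots+7$. Hence $\alpha^*D$
is invariant under a transposition, and Lemma~\ref{swap} gives a
contradiction.

Finally, $f$ pulls an $F$-divisor on $\M_g$ back to an invariant $F$-divisor,
so the statement for $\M_g$ follows from Proposition~\ref{bridge}.
\end{proof}

\section{Scope of the Reduction}

The $MF$-conjecture holds for $N\le8$, even with $c=0$ \cite{FG,La,FM}, and
it fails for $N=12$ \cite{Pi}. Alexeev \cite{Al} has recently shown that the
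$F$-conjecture itself fails on $\M_{0,N}$ for large $N$. None of these results
was used above.

The argument remains useful for all $g$ and $n$, because the induction in
Section 3 can be run for one divisor at a time. It shows that an $F$-divisor
$D$ on $\M_{g,n}$ is nef whenever $\alpha^*f^*D$ has the form $cK+E$ of
Proposition~\ref{zero} for every attaching map
$\alpha:\M_{0,k}\to\M_{0,g+n}$ with $k\ge6$. Also, (A) and (B) hold in every
characteristic, so the proof in genus zero is valid over any algebraically
closed field.

\end{document}
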